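\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\dv}{{\rm div}}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[K\"ahler-Ricci flow for deformed complex structures]{A direct proof of the convergence of K\"ahler-Ricci flow for deformed complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,J_0)$ be a Fano manifold with a K\"ahler-Ricci soliton. Tian, Zhang and Zhu proved that on any small deformation of $J_0$ along the kernel of the second variation of Perelman's entropy, the K\"ahler-Ricci flow from any initial metric converges to a soliton at a polynomial rate. We give a short analytic proof of this theorem. It does not use the Hamilton-Tian conjecture, the partial $C^0$-estimate or the algebraic uniqueness of limits. Their place is taken by two computations, one along $\varepsilon$-geodesics and one for the linearized flow.
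\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $(M,J_0)$ be a Fano manifold of dimension $n$ carrying a K\"ahler-Ricci (KR) soliton $\omega_{KS}$, with soliton vector field $X$ and Ricci potential $\theta$. We consider the normalized KR flow
\begin{equation}\label{flow}
\frac{\partial\omega(t)}{\partial t}=-\Ric(\omega(t))+\omega(t),\qquad \omega(0)\in 2\pi c_1(M,J),
\end{equation}
for complex structures $J$ near $J_0$. It converges to a soliton when $J=J_0$ \cite{TZZZ,DS}, and for all nearby $J$ when $\omega_{KS}$ is K\"ahler-Einstein \cite{TZ,SW}. For a general soliton the behavior depends on the direction in which $J_0$ is deformed (cf. \cite{WZ}).

Let $\mathcal H^{0,1}_\theta$ be the space of $T^{1,0}M$-valued $(0,1)$-forms which are harmonic for the measure $e^\theta\omega_{KS}^n$. Write its elements as $\psi_\tau$, where $\tau$ is a linear coordinate, and let $J_\tau$ be the complex structure assigned to a small $\psi_\tau$ by the Kuranishi map. The second variation of Perelman's entropy $\lambda(\cdot)$ defines an operator $H_1$ on $\mathcal H^{0,1}_\theta$, whose kernel is denoted by $Z$ (cf. Section 2). Put $\xi={\rm Im}(X)$.

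We say that a flow $g(t)$ on $(M,J)$ \emph{converges smoothly to $(g_\infty,J_\infty)$ at a polynomial rate} if there are $a>0$ and a smooth family of diffeomorphisms $F_t$ such that
\begin{equation}\label{rate}
\|F_t^*g(t)-g_\infty\|_{C^k}+\|F_t^*J-J_\infty\|_{C^k}\le C_k(1+t)^{-a},\quad\forall~k\ge0.
\end{equation}
Our purpose is to reprove the main theorem of Tian, Zhang and Zhu \cite[Theorem 0.1]{TZZ}.

\begin{theo}\label{main}
There is $\epsilon>0$ such that the following holds whenever $\psi_\tau\in Z$ and $|\tau|<\epsilon$. For every initial metric in $2\pi c_1(M,J_\tau)$, the flow \eqref{flow} converges smoothly at a polynomial rate to a KR soliton $(g_\infty,J_\infty)$. Its soliton vector field is the lift $J_\infty\xi+\sqrt{-1}\xi$ of $X$, and
$$\lambda(g_\infty)=\lambda(g_{KS}).$$
\end{theo}

The proof in \cite{TZZ} has a local and a global part. The local part treats $\xi$-invariant initial metrics near $\omega_{KS}$ by a \L ojasiewicz inequality on a space of K\"ahler deformations. The global part passes to all initial metrics by the uniqueness of limits of the flow \cite{HL,WZ}. That result rests on the solution of the Hamilton-Tian conjecture \cite{CW,Ba}, on the degenerations of Chen-Sun-Wang \cite{CSW}, and on algebraic geometry. The soliton vector field is identified through the partial $C^0$-estimate. The recent study of finer asymptotics in the K\"ahler-Einstein case \cite{Lam} also relies on \cite{CW}.

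We obtain the global part from a direct proof of the following statement, which can otherwise be deduced from the works just cited and \cite{SW}.

\begin{theo}\label{global}
Let $(M,J)$ be a Fano manifold. Suppose that one solution of \eqref{flow} satisfies $\liminf_{t\to\infty}\max_M|\Rm(g(t))|<\infty$. Then all solutions of \eqref{flow} on $(M,J)$ converge smoothly, at a polynomial rate, to one and the same KR soliton.
\end{theo}

We join two initial metrics by a path, as in \cite{TZ,TZZZ,CoS,WZ}. This method needs two facts, and the point of the paper is that each has a short proof. First, the functional $H=\int_M he^h$, where $h$ is the Ricci potential, tends to its infimum along every flow. Dervan and Sz\'ekelyhidi \cite{DS} derived this from \cite{CW,CSW}. We get it from the inequality $1+x\le e^x$, applied to an action integral along $\varepsilon$-geodesics (Proposition \ref{level}). Second, the limit does not move when the initial metric does. We get this from an identity for the variance of a solution of the linearized flow (Proposition \ref{rigid}). A comparison of the maxima of the curvature then closes the argument. The local part also becomes shorter: it needs one Weitzenb\"ock formula, Jensen's inequality, and a weak form of the \L ojasiewicz inequality.

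Several ideas are borrowed. Section 4 follows Sun and Wang \cite[Section 3]{SW}, after \cite{Si,CS}; we include the proofs since we need their estimates uniformly in families. The formula for $H_1$ is due to Y.~Wang and Hall-Murphy \cite{HM}, and to \cite{TZZ} in the form used here. Lower bounds for $H$ by vector fields and geodesics come from \cite{TZZZ,He}, and their invariance under deformation is used in \cite{TZZ}. Geodesics to points of a flow are studied in \cite{DH,Hi}. Propositions \ref{level} and \ref{rigid} have models for the Calabi flow, namely the evolution variational inequality of Streets and He (see \cite{He2}) and the distance decreasing property of Calabi-Chen \cite{CC}. We have not found our proofs of these two propositions in the literature.

No lemma of \cite{TZZ} is used. The substantial results that we quote are Perelman's estimates, Chen's existence theorem for $\varepsilon$-geodesics, and the \L ojasiewicz inequality in finite dimensions. The rest is standard regularity and compactness theory.

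The paper is organized as follows. Section 1 collects the formulas for $H$ and $\lambda$. In Section 2 we identify $Z$ and bound the entropy of invariant metrics. Section 3 determines the limit of $H$ along the flow. Section 4 gives the local stability, and Section 5 treats the linearized flow. Both theorems are proved in Section 6.

\section{The functionals $H(\cdot)$ and $\lambda(\cdot)$}

All K\"ahler structures $(g,J)$ below satisfy $\omega=\omega_g\in2\pi c_1(M,J)$ and have the same volume $V=\int_M\omega^n$. We put $d\nu=\omega^n/V$. The symbols $\Delta$, $|\partial u|^2$ and $R$ denote one half of the Riemannian Laplacian, of $|\nabla u|^2$ and of the scalar curvature. In tensor computations we use unitary frames.

\subsection{The functional $H(\cdot)$}
Normalize the Ricci potential $h$ by
$$\Ric(\omega)-\omega=\ddb h,\qquad d\mu=e^hd\nu,\qquad \int_Md\mu=1,$$
and set $H(g)=\int_Mh\,d\mu$. Note that $\omega$ is the Ricci form of the volume form $\mu$. Jensen's inequality for $u-h$ gives
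\begin{equation}\label{jensen}
H(g)\ge\int_Mu\,d\mu-\log\int_Me^u\,d\nu,\quad\forall~u\in C^\infty(M,\mathbb R),
\end{equation}
with equality exactly when $u-h$ is constant.

Let $P=\bar\partial^*\bar\partial$ on $L^2(\mu)$. Futaki's Bochner formula \cite{Fu} reads
\begin{equation}\label{bochner}
\int_M|\bar\nabla\bar\nabla w|^2d\mu=(Pw,(P-1)w)_{L^2(\mu)}.
\end{equation}
Hence $P\ge1$ on functions of $\mu$-mean zero. For a real function $w$ of this kind,
\begin{equation}\label{poincare}
\D(w):=\int_M(|\partial w|^2-w^2)\,d\mu=((P-1)w,w)_{L^2(\mu)}\ge0,
\end{equation}
and equality implies $\bar\nabla\bar\nabla w=0$.

Fix a metric $\omega_*$, with measures $\nu_*,\mu_*$. The measure $\mu$ of $\omega_\varphi=\omega_*+\ddb\varphi$ is
$$\mu_\varphi=e^{L(\varphi)-\varphi}\mu_*,\qquad\text{where } L(\varphi)=-\log\int_Me^{-\varphi}d\mu_*.$$
The flow \eqref{flow} exists for all time and can be written as $\dot\varphi=-h$. Then
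\begin{equation}\label{evol}
\frac{dL}{dt}=-H,\qquad \partial_t\mu=(h-H)\mu,\qquad \dot h=\Delta h+h-H,\qquad \frac{dH}{dt}=-\D(h-H).
\end{equation}
So $H$ decreases, and it is constant on a time interval only for a soliton.

\subsection{Perelman's entropy}
For a Riemannian metric $g$ put $d\nu=n!\,d{\rm vol}_g/V$ and
$$\lambda(g)=\inf\Big\{\int_M(R+|\partial f|^2+f)e^{-f}d\nu\ \Big|\ \int_Me^{-f}d\nu=1\Big\}.$$
This is the entropy of \cite{TZZ} up to a positive factor. A minimizer $f$ satisfies
\begin{equation}\label{EL}
2\Delta f-|\partial f|^2+R+f=\lambda(g).
\end{equation}
Let $\bar g$ be a soliton, so that $\Ric(\bar g)+\nabla^2\bar f=\bar g$ with $\bar f=-h$. We use the following standard facts (see \cite[Lemmas 2.2 and 3.4]{SW} and \cite{CZ}). The only minimizer for $\bar g$ is $\bar f$. For $k$ large and $g$ near $\bar g$ in $C^{k,1/2}$, the minimizer $f=f_g\in C^{k,1/2}$ is unique and analytic in $g$, and
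\begin{equation}\label{first}
\delta\lambda=-\frac12\int_M\langle\N(g),\delta g\rangle e^{-f}d\nu,\qquad \N(g)=\Ric(g)+\nabla^2f-g.
\end{equation}
If $\eta$ is a symmetric tensor with $\dv_{\bar f}\,\eta:=e^{\bar f}\dv(e^{-\bar f}\eta)=0$, then
\begin{equation}\label{second}
D\N_{\bar g}(\eta)=-\Lambda\eta,\qquad \Lambda\eta=\tfrac12(\nabla^a-\nabla^a\bar f)\nabla_a\eta+\Rm(\eta),\qquad \dv_{\bar f}\,\Lambda\eta=0.
\end{equation}
Here $\Rm(\eta)_{ab}=R_{acbd}\eta^{cd}$, with the sign for which $\Rm(g)=\Ric$.

For a K\"ahler metric we have $R=n+\Delta h$. Testing with $f=-h$ gives
\begin{equation}\label{compare}
\lambda(g)\le n-H(g),\quad\text{with equality if $g$ is a soliton.}
\end{equation}

\section{The kernel $Z$ and invariant metrics}

Let $T$ be the compact torus obtained as the closure of the flow of $\xi$. It preserves $g_{KS}$, $J_0$ and $\theta$. For $\psi\in\mathcal H^{0,1}_\theta$ let $\eta=\eta_\psi$ be the tensor $\eta_{\bar i\bar j}=g_{l\bar j}\psi^l_{\bar i}$. The derivative of $\omega_{KS}(\cdot,J_\tau\cdot)$ in the direction $\psi$ is a fixed nonzero multiple of ${\rm Re}\,\eta_\psi$. By definition, $H_1$ represents the Hessian of $\lambda$ on these variations. Thus
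$$Z=\{\psi\,|\ \delta^2\lambda({\rm Re}\,\eta_\psi,{\rm Re}\,\eta_{\psi'})=0,~\forall~\psi'\in\mathcal H^{0,1}_\theta\}.$$

\begin{lem}\label{kernel}
The tensor $\eta_\psi$ is symmetric, and $\Lambda\eta_\psi=\sqrt{-1}\mathcal L_\xi\eta_\psi$. If $\psi_\tau\in Z$ is small, then $J_\tau$ is $T$-invariant.
\end{lem}

\begin{proof}
Harmonicity means that $\nabla_{\bar k}\eta_{\bar i\bar j}=\nabla_{\bar i}\eta_{\bar k\bar j}$ and $(\nabla_k+\theta_k)\eta_{\bar k\bar j}=0$. Commuting derivatives and using $R_{k\bar i}-\theta_{k\bar i}=g_{k\bar i}$, we get
\begin{equation}\label{weitz}
(\nabla_k+\theta_k)\nabla_{\bar k}\eta_{\bar i\bar j}
=[\nabla_k,\nabla_{\bar i}]\eta_{\bar k\bar j}-\theta_{k\bar i}\eta_{\bar k\bar j}
=\eta_{\bar i\bar j}-\Rm(\eta)_{\bar i\bar j}.
\end{equation}
The last term is symmetric in $i,j$. So the skew part of $\eta$ is fixed by the non-positive operator $(\nabla_k+\theta_k)\nabla_{\bar k}$, and it vanishes. Next,
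$$\nabla_{\bar k}\nabla_k\eta_{\bar i\bar j}=\nabla_k\nabla_{\bar k}\eta_{\bar i\bar j}-2\eta_{\bar i\bar j}-\theta_{l\bar i}\eta_{\bar l\bar j}-\theta_{l\bar j}\eta_{\bar i\bar l}.$$
Inserting this and \eqref{weitz} in \eqref{second}, with $\bar f=-\theta$ and $X^k=\theta_{\bar k}$, gives
$$2(\Lambda\eta)_{\bar i\bar j}=\theta_{\bar k}\nabla_k\eta_{\bar i\bar j}-\theta_k\nabla_{\bar k}\eta_{\bar i\bar j}-\theta_{l\bar i}\eta_{\bar l\bar j}-\theta_{l\bar j}\eta_{\bar i\bar l}=(\mathcal L_X\eta-\mathcal L_{\bar X}\eta)_{\bar i\bar j}.$$
This is the stated formula.

The form $\psi'=\sqrt{-1}\mathcal L_\xi\psi$ is again harmonic. Since $\dv_{\bar f}{\rm Re}\,\eta_\psi=0$, \eqref{first} and \eqref{second} give
$$\delta^2\lambda({\rm Re}\,\eta_\psi,{\rm Re}\,\eta_{\psi'})=\frac12\int_M|{\rm Re}\,\eta_{\psi'}|^2e^\theta d\nu.$$
Hence every $\psi\in Z$ is $T$-invariant. The structure $J_\tau$ is defined by the unique small solution of Kuranishi's equation $\phi=\psi_\tau+\frac12\bar\partial^*_\theta G_\theta[\phi,\phi]$, where $G_\theta$ is the Green operator. This equation is $T$-equivariant, so $J_\tau$ is invariant.
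\end{proof}

\begin{lem}\label{invariant}
Let $(g_r,J_r)$, $r\in[0,1]$, be a smooth path of $T$-invariant K\"ahler structures starting at $(g_{KS},J_0)$. Let $(g,J)$ be its endpoint, or a smooth limit of endpoints of such paths. Then
$$H(g)\ge H(g_{KS}).$$
If equality holds, then $(g,J)$ is a soliton with vector field $J\xi+\sqrt{-1}\xi$.
\end{lem}

\begin{proof}
The field $X_r=J_r\xi+\sqrt{-1}\xi$ is $J_r$-holomorphic. The function $u_r=-\dv_{\mu_r}X_r$ is real, because $\xi$ preserves $\mu_r$, and it has $\mu_r$-mean zero. As $\omega_r$ is the Ricci form of $\mu_r$, we have $i_{X_r}\omega_r=\sqrt{-1}\bar\partial u_r$, that is, $2i_\xi\omega_r=du_r$.

Moser's argument gives a $T$-equivariant isotopy $\Phi_r$ with $\Phi_r^*\omega_r=\omega_0$. Thus $\Phi_r^*u_r-u_0$ is constant on $M$. Let $p$ be a critical point of $u_0$. Then $\Phi_r(p)$ is a fixed point of $T$, and $u_r(\Phi_r(p))$ is determined by the character of $T$ on the anticanonical line of $J_r$ at that point. Characters are discrete, so this value is independent of $r$. Hence $\Phi_r^*u_r=u_0$, and $\int_Me^{u_r}d\nu_r$ is independent of $r$.

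For $r=0$ the function $u_0-\theta$ is constant, so \eqref{jensen} gives $-\log\int_Me^{u_0}d\nu_0=H(g_{KS})$. Therefore the function $u$ attached to $(g,J)$ satisfies $-\log\int_Me^ud\nu=H(g_{KS})$. Now apply \eqref{jensen} to $u$. In the case of equality, $h-u$ is constant, which is the last assertion.
\end{proof}

\section{The energy level of the flow}

\begin{prop}\label{level}
Along every solution of \eqref{flow} on a Fano manifold $(M,J)$,
$$\lim_{t\to\infty}H(g(t))=H_{\min}:=\inf\{H(g)\,|\ \omega_g\in2\pi c_1(M,J)\}.$$
\end{prop}

\begin{proof}
Let $\omega_*$ be any metric in the class, and write $\omega(t)=\omega_*+\ddb\varphi_t$ with $\dot\varphi_t=-h$. Fix $b>1$ and $\varepsilon\in(0,1]$. By Chen \cite{Ch}, for each $t\in[1,b]$ there is a unique smooth path of K\"ahler potentials $u=u(r,t,\cdot)$, $r\in[0,1]$, with
\begin{equation}\label{geod}
(u_{rr}-|\partial u_r|^2)\,d\nu_u=\varepsilon\,d\nu_*,\qquad u|_{r=0}=0,\qquad u|_{r=1}=\varphi_t.
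\end{equation}
Moreover, $|u_r|$ is bounded independently of $\varepsilon$ and $t\in[1,b]$. The linearization of \eqref{geod} is elliptic and has no term of order zero. So $u$ is smooth in $t$, and $|u_t|\le\max_M|\dot\varphi_t|$ by the maximum principle. Below, $O(\varepsilon)$ may depend on $b$.

For any smooth function $\chi$ on $\mathbb R$, integration by parts and \eqref{geod} give
\begin{align}
\partial_r\int_M\chi(u_r)\,d\nu_u&=\varepsilon\int_M\chi'(u_r)\,d\nu_*,\label{var1}\\
\partial_t\int_M\chi(u_r)\,d\nu_u&=\partial_r\int_M\chi'(u_r)u_t\,d\nu_u-\varepsilon\int_M\chi''(u_r)u_t\,d\nu_*.\label{var2}
\end{align}
Put $p=u_r/t$ and consider the action
$$A(t)=\int_0^1\!\!\int_Mte^{-p}\,d\nu_u\,dr.$$
The explicit dependence of $te^{-u_r/t}$ on $t$ contributes the integrand $(1+p)e^{-p}$ to $A'$. By \eqref{var1}, its integral over $M$ can be taken at $r=1$, up to $O(\varepsilon)$. The dependence through $u$ is given by \eqref{var2}, where $u_t=0$ at $r=0$ and $u_t=-h$ at $r=1$. Hence
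$$A'(t)=\int_M(1+p+h)e^{-p}\,d\nu\Big|_{r=1}+O(\varepsilon)\le\int_Me^h\,d\nu+O(\varepsilon)=1+O(\varepsilon).$$
We have $A(1)\le C_0$ with $C_0$ independent of $b$ and $\varepsilon$. So $A(b)\le b+C_0+O(\varepsilon)$. From now on let $t=b$, and let $p_0=p|_{r=0}$. Using \eqref{var1} again,
\begin{equation}\label{action}
\int_Me^{-p_0}\,d\nu_*\le1+\frac{C_0}{b}+O(\varepsilon).
\end{equation}

The function $r\mapsto L(u)$ is convex, which is the smooth case of Berndtsson's theorem \cite{Be}. Indeed, by \eqref{poincare} and \eqref{geod},
$$\partial_r^2L(u)=\int_M\Big(u_{rr}-\Big(u_r-\int_Mu_r\,d\mu_u\Big)^2\Big)d\mu_u\ge\int_M(u_{rr}-|\partial u_r|^2)\,d\mu_u\ge0.$$
Since $L(0)=0$, convexity together with \eqref{jensen} and \eqref{action} yields
$$-L(\varphi_b)\le-b\int_Mp_0\,d\mu_*\le bH(\omega_*)+C_0+O(\varepsilon).$$
Let $\varepsilon\to0$. By \eqref{evol} we obtain
$$\int_0^bH(g(t))\,dt\le bH(\omega_*)+C_0+L(\varphi_0).$$
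Divide by $b$ and let $b\to\infty$. As $H(g(t))$ decreases, its limit is at most $H(\omega_*)$.
\end{proof}

\section{\L ojasiewicz inequality and local stability}

In this section $\bar g$ is any KR soliton on $M$. We only need the \L ojasiewicz inequality with a strong norm of the gradient, and this form is quick to prove.

\begin{lem}\label{loj}
There are an integer $l\ge2$, $\alpha\in[\frac12,1)$, $C>0$ and a $C^l$-neighborhood $U$ of $\bar g$ in the space of smooth Riemannian metrics such that
$$|\lambda(g)-\lambda(\bar g)|^\alpha\le C\|\N(g)\|_{C^l},\quad\forall~g\in U.$$
\end{lem}

\begin{proof}
Take $k$ large and $l=k+2$. Let $B^j$ be the space of symmetric tensors of class $C^{j,1/2}$ with $\dv_{\bar f}\,\eta=0$. By the slice theorem, we may assume that $g=\bar g+\eta$ with $\eta\in B^k$ small, provided that we estimate by $\|\N(g)\|_{C^{k-2,1/2}}$. (The slice is obtained from the implicit function theorem for $Y\mapsto\dv_{\bar f}((\exp Y)^*g-\bar g)$. Its linearization at $\bar g$ is elliptic, with image the orthogonal complement of the Killing fields, where the map takes its values.)

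Let $E(\eta)=\lambda(\bar g+\eta)-\lambda(\bar g)$, and let $\G:B^k\to B^{k-2}$ be its gradient for the $L^2(e^{-\bar f}d\nu)$ product of $\bar g$. By \eqref{first} and \eqref{second}, $\G$ is analytic near $0$,
$$\|\G(\eta)\|_{B^{k-2}}\le C\|\N(\bar g+\eta)\|_{C^{k-2,1/2}},\qquad D\G_0=\tfrac12\Lambda.$$
The operator $\Lambda$ is elliptic and self-adjoint. Let $\Pi$ be the orthogonal projection onto its finite-dimensional kernel $W\subset B^k$. Then $\G+\Pi$ has an analytic local inverse $\Psi$. Put $\eta'=\Psi(\Pi\eta)$. Since $\eta=\Psi(\G(\eta)+\Pi\eta)$,
$$\|\eta-\eta'\|_{B^k}\le C\|\G(\eta)\|_{B^{k-2}}.$$
Hence $\|\G\|\le C\|\G(\eta)\|$ on the segment from $\eta$ to $\eta'$, and $|E(\eta)-E(\eta')|\le C\|\G(\eta)\|^2$. The classical \L ojasiewicz inequality for the analytic function $E\circ\Psi|_W$ gives $\alpha\in[\frac12,1)$ with
$$|E(\eta')|^\alpha\le C|\nabla(E\circ\Psi|_W)(\Pi\eta)|\le C\|\G(\eta')\|\le C\|\G(\eta)\|.$$
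The last two estimates prove the lemma.
\end{proof}

Let $g(t)$ be a KR flow on $(M,J)$ with $g(0)\in U$. Let $F_t$ be the isotopy generated by $-\frac12\nabla f_{g(t)}$, and put $(\hat g,\hat J)=F_t^*(g(t),J)$. This modified flow is defined as long as $\hat g(t)\in U$. Since $\Ric-g$ commutes with $J$, it satisfies
\begin{equation}\label{modified}
\partial_t\hat g=-\N(\hat g),\qquad \partial_t\hat J=-\tfrac12[\hat J,\N(\hat g)],
\end{equation}
where $\N$ is viewed as an endomorphism in the second equation.

\begin{prop}\label{stable}
There are $m\in\mathbb N$ and $\delta,\gamma,C>0$, depending only on $\bar g$, with the following property. Suppose that
\begin{equation}\label{hyp}
\|g(0)-\bar g\|_{C^m}<\delta\quad\text{and}\quad\lambda(g(t))\le\lambda(\bar g),~\forall~t\ge0.
\end{equation}
Then $\hat g(t)$ stays in $U$, and \eqref{rate} holds for a KR soliton $(g_\infty,J_\infty)$ with $\lambda(g_\infty)=\lambda(\bar g)$. Moreover,
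\begin{align}
&\|g_\infty-g(0)\|_{C^2}\le C(\lambda(\bar g)-\lambda(g(0)))^\gamma,\label{near}\\
&|\nabla^k\Rm(g(t))|+|\nabla^kf_{g(t)}|\le C_k,\qquad\int_0^\infty\|\N(g(t))\|_{C^k(g(t))}\,dt\le C_k,\label{unif}
\end{align}
where each $C_k$ is uniform when $g(0)$ ranges over a $C^\infty$-bounded set.
\end{prop}

\begin{proof}
We work on the maximal interval where $\hat g(t)\in U$, with norms defined by $\hat g(t)$. After shrinking $U$, the curvature and $\|f\|_{C^2}$ are bounded there. Shi's estimates and the initial bounds control all $\nabla^k\Rm$. Elliptic regularity for \eqref{EL} then controls all $\nabla^kf$.

Fix $\beta\in(0,1)$ so close to $1$ that $\gamma=1-(2-\beta)\alpha/\beta>0$. Let $\|\N\|$ be the norm in $L^2(e^{-f}d\nu)$, and let $e(t)=\lambda(\bar g)-\lambda(g(t))\ge0$. Interpolation, Lemma \ref{loj} and \eqref{first} give
$$\|\N\|_{C^k}\le C_k\|\N\|^\beta,\qquad \|\N\|\ge c\,e^{\alpha/\beta},\qquad e'=-\tfrac12\|\N\|^2.$$
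If $e$ vanishes at some time, then $\N=0$ from that time on. While $e>0$, we have $-(e^\gamma)'\ge c\|\N\|^\beta$ and $e'\le-c\,e^{2\alpha/\beta}$. Therefore
\begin{equation}\label{length}
\int_t^{t'}\|\N\|_{C^k}\le C_k\,e(t)^\gamma,\qquad e(t)\le C(1+t)^{-\beta/(2\alpha-\beta)}.
\end{equation}
The constant $C_l$ involves only finitely many derivatives of $g(0)$, say $m\ge l$. Also $e(0)\to0$ as $\delta\to0$. So for small $\delta$, \eqref{modified} and \eqref{length} keep $\hat g(t)$ in a smaller neighborhood of $\bar g$, and the interval is $[0,\infty)$. This proves \eqref{unif}.

By \eqref{length}, induction on $k$ and Gronwall's lemma, the $C^k$-norms defined by $\hat g(t)$ and by $\bar g$ are uniformly equivalent. Then \eqref{modified} and \eqref{length} give \eqref{rate} and \eqref{near}. The limit is K\"ahler, with $\N(g_\infty)=0$ and $\lambda(g_\infty)=\lambda(\bar g)$.
\end{proof}

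\section{Variation of the initial metric}

\begin{prop}\label{rigid}
Let $g_s(t)$, $s\in[s_0,s_1]$, be a smooth family of KR flows on a fixed $(M,J)$, all satisfying \eqref{hyp} for the same soliton $\bar g$. Then the limits of $g_{s_0}(t)$ and $g_{s_1}(t)$ are holomorphically isometric.
\end{prop}

\begin{proof}
By Proposition \ref{stable}, the metrics $g_s(t)$ have bounded geometry of all orders, uniformly in $s$ and $t$. The same is true of the derivatives of $f$ and of $h$, because $\Delta h=R-n$. All constants below are independent of $s$ and $t$.

Write the flows as $\dot\varphi=\log(\nu_\varphi/\mu_*)+\varphi$, with $\varphi$ smooth in $s$. Then $v=\partial_s\varphi$ satisfies
$$\partial_s\omega=\ddb v,\qquad \dot v=\Delta v+v.$$
Let $w=v-\int_Mv\,d\mu$. We use \eqref{evol}, the identity $2w\Delta w=\Delta(w^2)-2|\partial w|^2$, and $\Delta e^h=(\Delta h+|\partial h|^2)e^h$. This gives
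\begin{equation}\label{variance}
\frac{d}{dt}\int_Mw^2d\mu=-2\D(w)+\int_MS\,w^2d\mu,\qquad S=\Delta h+|\partial h|^2+h-H.
\end{equation}

The function $S$ is controlled by $\N$. Indeed, put $q=f+h$. Then $\N_{i\bar j}=q_{i\bar j}$, so $|\Delta q|+|\nabla q|\le C\|\N\|_{C^0}$ by elliptic estimates. Equation \eqref{EL} can be rewritten as
$$S=2\Delta q+q+{\rm Re}\langle\partial(h-f),\partial q\rangle+{\rm const}.$$
Since $\int_MS\,d\mu=0$, it follows that $\|S\|_{C^0}\le C\|\N\|_{C^0}$. This is integrable in $t$ by \eqref{unif}. As $\D(w)\ge0$, Gronwall's lemma in \eqref{variance} yields
\begin{equation}\label{bounded}
\int_Mw^2d\mu\le C,\qquad\int_0^\infty\D(w)\,dt\le C.
\end{equation}

For $t_0\ge0$, subtract from $v$ the multiple of $e^t$ which makes it equal to $w$ at time $t_0$. The result solves the same linear equation. By \eqref{bounded} and parabolic regularity on $[t_0,t_0+1]$, we get $\|w\|_{C^k}\le C_k$ for $t\ge1$. Now apply the Cauchy-Schwarz inequality for the non-negative form $((P-1)\cdot,\cdot)$ in \eqref{bochner}:
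$$\int_M|\bar\nabla\bar\nabla w|^2d\mu\le((P-1)Pw,Pw)^{1/2}\,\D(w)^{1/2}\le C\D(w)^{1/2}.$$
By interpolation, $\|\bar\nabla\bar\nabla v\|_{C^0}\le C\D(w)^{1/8}$. Integrating \eqref{bounded} in $s$, we find $t_j\to\infty$ such that
\begin{equation}\label{short}
\int_{s_0}^{s_1}\|\bar\nabla\bar\nabla v(s,t_j)\|_{C^0(g_s(t_j))}\,ds\to0.
\end{equation}

Fix $t=t_j$, and let $\Phi_s$ be the isotopy in $s$ generated by $-\frac12\nabla v$. The tensor $\partial_sg_s$ is the Hermitian part of $\nabla^2v$. Hence $\partial_s(\Phi_s^*g_s)$ and $\partial_s(\Phi_s^*J)$ involve only the anti-Hermitian part, and both are bounded by $C\|\bar\nabla\bar\nabla v\|_{C^0}$. By \eqref{short}, the structures $(g_{s_0}(t_j),J)$ and $(g_{s_1}(t_j),J)$ are, up to diffeomorphism, $o(1)$-close in $C^0$.

Let $(g',J')$ and $(g'',J'')$ be the two limits. We have obtained diffeomorphisms $G_j$ with $G_j^*(g'',J'')\to(g',J')$ in $C^0$. They are $(1+o(1))$-bi-Lipschitz, so a subsequence converges uniformly to an isometry $G$. It is smooth by the Myers-Steenrod theorem. Since $dG_j\to dG$ weakly in local coordinates, $dG\circ J'=J''\circ dG$.
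\end{proof}

\section{Proofs of Theorems \ref{global} and \ref{main}}

Let $g_s(t)$, $s\in[0,1]$, be the KR flows on a Fano manifold $(M,J)$ whose initial metrics form a line segment in $2\pi c_1(M,J)$. Put
$$Q(s,t)=\max_M|\Rm(g_s(t))|,$$
which is a continuous function. Perelman's estimates \cite{ST} hold uniformly for a compact family of initial metrics \cite[Section 3]{CoS}:
\begin{equation}\label{perelman}
|h|+|\Delta h|+{\rm diam}(M,g_s(t))\le C,\quad\forall~s\in[0,1],~t\ge0.
\end{equation}

\begin{lem}\label{compact}
Suppose that $t_i\to\infty$ and that $Q(s_i,t_i)$ is bounded. Then, up to diffeomorphisms, a subsequence of $(g_{s_i}(t_i),J)$ converges smoothly to a KR soliton $\bar g$. Moreover, $\lambda(g)\le\lambda(\bar g)$ for all $\omega_g\in2\pi c_1(M,J)$.
\end{lem}

\begin{proof}
By the doubling time estimate \cite{Ha}, there is $\kappa\in(0,\frac14]$ such that the curvature is uniformly bounded on $[t_i,t_i']$, where $t_i'=t_i+\kappa$. By Shi's estimates, \eqref{perelman} and Cheeger's lemma, the metrics $\omega'=\omega_{s_i}(t_i')$ have uniformly bounded geometry of all orders.

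We carry these bounds back to $t_i$ by a time-weighted Schwarz lemma, in the manner of \cite{SoT}. On $[t_i'-1,t_i']$ write $\omega=\omega_{s_i}(t)=\omega'+\ddb\rho$, where $\rho=\int_t^{t_i'}h$ is bounded by \eqref{perelman}. For $y={\rm tr}_\omega\omega'$, the parabolic Schwarz lemma and a direct computation give
$$(\partial_t-\Delta)\log y\le C_1y,\qquad(\partial_t-\Delta)\rho=y-n-h.$$
With $\sigma=t-t_i'+1\in[0,1]$ it follows that
$$(\partial_t-\Delta)\big(\sigma\log y-(C_1+2)\rho\big)\le-y+C.$$
The maximum principle gives $\sigma\log y\le C$. Since $\partial_t\log\omega^n=-\Delta h$ is bounded, we get
$$C^{-1}\omega'\le\omega\le C\omega'\quad\text{on }[t_i'-\tfrac12,t_i'].$$
The metrics $\omega'$ are uniformly equivalent to the Euclidean metric in holomorphic charts of uniform size \cite{TY}. For a KR flow which is uniformly equivalent to the Euclidean metric in a chart, all derivatives of the curvature are bounded in a smaller chart after a definite time \cite[Theorem 1.1]{ShW}. Thus they are bounded on $[t_i,t_i']$. By Hamilton's compactness theorem \cite{Ha}, a subsequence of the flows $(g_{s_i}(t_i+t),J)$, $t\in[0,\kappa]$, converges smoothly up to diffeomorphisms to a KR flow. Let $\bar g$ be its initial metric.

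By Proposition \ref{level} and Dini's theorem, $H(g_s(t))\to H_{\min}$ uniformly in $s$. So $H\equiv H_{\min}$ along the limit flow, and $\bar g$ is a soliton by \eqref{evol}. Finally, \eqref{compare} gives $\lambda(g)\le n-H_{\min}=\lambda(\bar g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $g_0(t)$ be the given flow and $g_1(t)$ any other one. Set
$$I=\{s\in[0,1]\,|\ \liminf_{t\to\infty}Q(s,t)<\infty\},$$
so that $0\in I$. Let $s\in I$. By Lemma \ref{compact}, the flow $g_s$, restarted at a suitable time and pulled back by a diffeomorphism, satisfies \eqref{hyp} for some soliton. With the same time and diffeomorphism, so does $g_{s'}$ for all $s'$ near $s$. By Proposition \ref{stable}, $I$ is open, and for $s\in I$ the flow converges smoothly at a polynomial rate to a soliton $\Sigma_s$. By Proposition \ref{rigid}, the isomorphism class of $\Sigma_s$ is locally constant on $I$. It remains to show that $I=[0,1]$.

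Otherwise, let $s_*>0$ be the smallest number outside $I$. Then $\Sigma_s\cong\Sigma_0$ for all $s<s_*$. Put
$$K=1+\max|\Rm(\Sigma_0)|.$$
Since $Q(s_*,t)\to\infty$, for every large integer $i$ there is $s_i<s_*$ with $Q(s_i,i)>K$. On the other hand, $Q(s_i,t)\to K-1$ as $t\to\infty$. Hence $Q(s_i,t_i)=K$ for some $t_i>i$.

By Lemma \ref{compact}, after passing to a subsequence and applying diffeomorphisms, $g_{s_i}(t_i)$ converges smoothly to a soliton $\bar g$ with $\max|\Rm(\bar g)|=K$. For large $i$, the flows starting from these metrics satisfy \eqref{hyp} for $\bar g$. By \eqref{near}, their limits tend to $\bar g$ in $C^2$. But each of these limits is isometric to $\Sigma_0$, so $\max|\Rm(\bar g)|=K-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi_\tau\in Z$ be small. By Lemma \ref{kernel}, $J_\tau$ is $T$-invariant. Let $\omega_\tau$ be the Ricci form, with respect to $J_\tau$, of the fixed volume form $e^\theta\omega_{KS}^n$. It is $T$-invariant, represents $2\pi c_1(M,J_\tau)$, and tends smoothly to $\omega_{KS}$ as $\tau\to0$. Choose $\epsilon$ so that for $|\tau|<\epsilon$ it defines a K\"ahler metric within the distance $\delta$ of Proposition \ref{stable} from $\bar g=g_{KS}$.

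Let $g(t)$ be the flow starting from $\omega_\tau$. It is $T$-invariant. The path $(\omega_{r\tau},J_{r\tau})$, $r\in[0,1]$, followed by the flow, joins $(g_{KS},J_0)$ to $(g(t),J_\tau)$. So Lemma \ref{invariant} and \eqref{compare} give
$$\lambda(g(t))\le n-H(g(t))\le n-H(g_{KS})=\lambda(g_{KS}).$$
By Proposition \ref{stable}, the modified flow converges to a KR soliton $(g_\infty,J_\infty)$ with $\lambda(g_\infty)=\lambda(g_{KS})$. By \eqref{compare}, $H(g_\infty)=H(g_{KS})$.

The minimizers $f_{g(t)}$ are unique, hence $T$-invariant, and so is the modified flow. The equality case of Lemma \ref{invariant} now shows that the soliton vector field of $(g_\infty,J_\infty)$ is $J_\infty\xi+\sqrt{-1}\xi$.

Finally, $g(t)$ has bounded curvature. By Theorem \ref{global}, the flow from every initial metric in $2\pi c_1(M,J_\tau)$ converges smoothly at a polynomial rate to this same soliton.
\end{proof}

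\end{document}
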